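\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
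\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Level-sets persistence and sheaf theory\\ without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkouk, Ginot and Oudot established a pseudo-isometric equivalence between constructible sheaves on $\R$ and strongly pointwise finite-dimensional Mayer-Vietoris systems. We construct such an equivalence between the whole unbounded derived category of sheaves of vector spaces on $\R$ and the category of all Mayer-Vietoris systems, and we do the same over the circle. In particular, the convolution distance between any two complexes of sheaves is computed degree by degree from the compactly supported cohomology of open intervals. We also prove that, over $\R$, these distances equal the bottleneck distance for barcodes with arbitrary cardinal multiplicities. Finally, we show that every compactly supported complex of sheaves, and every bounded continuous function on any topological space, has a barcode up to distance zero.
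\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways to record how the fibers of a continuous function $f:X\to\R$ fit together. Level-sets persistence uses the homology groups $M^f_i(x,y)=H_i(f^{-1}\oo{-x,y})$ with coefficients in a field $\kk$. They form persistence modules over the half-plane $\Delta^+=\{x+y>0\}$, which are compared by the interleaving distance $d_I$. Sheaf theory, following Curry \cite{Cur14} and Kashiwara and Schapira \cite{KS18}, uses a direct image in the derived category $\D(\kk_\R)$, whose objects are compared by the convolution distance $d_C$.

Berkouk, Ginot and Oudot \cite{BGO19} related the two. They axiomatized the modules $M^f_i$, with their connecting morphisms, as \emph{Mayer-Vietoris (MV) systems}. Their main theorem says that \emph{strongly pointwise finite-dimensional} MV systems and \emph{bounded constructible} complexes of sheaves have the same metric theory. Bauer and Fluhr \cite{BF22} later treated bounded below complexes with finite-dimensional cohomology on every open interval, using a richer invariant. Both arguments decompose objects into indecomposables, and this is where finiteness is needed. Yet $M^f$, $d_I$ and $d_C$ are defined with no such assumption, and even a continuous function on a segment need not satisfy it.

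\medskip

Our first result removes all the hypotheses. Let $\MV(\R)$ be the category of all MV systems and $\D(\kk_\R)$ the unbounded derived category of all sheaves of $\kk$-vector spaces on $\R$.

\begin{thm}\label{T:main}
There are functors $\Phi:\MV(\R)\to\D(\kk_\R)$ and $\Psi:\D(\kk_\R)\to\MV(\R)$, with $\Psi(F)_i(x,y)=H^{-i}_c(\oo{-x,y};F)$, such that for all $M,N\in\MV(\R)$ and all $F,G\in\D(\kk_\R)$:
\begin{enumerate}
\item $d_I(M,\Psi\Phi M)=0$ and $d_C(F,\Phi\Psi F)=0$;
\item $d_C(\Phi M,\Phi N)=d_I(M,N)=\sup_{i\in\Z}d_I(M_i,N_i)$;
\item $d_C(F,G)=d_I(\Psi F,\Psi G)$.
\end{enumerate}
The same holds for sheaves on the circle $\R/\Z$ and $\Z$-equivariant MV systems.
\end{thm}

In the supremum, the interleavings are not required to respect the connecting morphisms. So $d_C$, although it is defined by morphisms in a derived category, only depends on a sequence of ordinary persistence modules.

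The functors are not those of \cite{BGO19}, and they cannot be. Each of the functors used there sends some pair of objects at infinite distance to isomorphic objects (Example~\ref{Ex:dual}). Our construction passes through a third category. To an MV system we attach its \emph{cospans}, which for $M^f$ are the diagrams
\[
H_i(f^{-1}\oo{-x,\infty})\longrightarrow H_i(X)\longleftarrow H_i(f^{-1}\oo{-\infty,y}).
\]
We obtain four functors
\[
\xymatrix@C=4pc{\MV(\R)\ar@<.6ex>[r]^-{e}&\{\text{graded cospans}\}\ar@<.6ex>[l]^-{S}\ar@<.6ex>[r]^-{\Lambda}&\D(\kk_\R)\ar@<.6ex>[l]^-{h}}
\]
which preserve interleavings, and we show that each pair is mutually inverse up to distance zero. In place of a decomposition theorem we use one fact: on a grid, the cokernel of any cospan is an injective two-parameter module (Lemma~\ref{L:inj}).

\medskip

Our second result concerns the bottleneck distance $d_B$. A \emph{barcode} $\B$ will be any multiset of graded bars, with no restriction on multiplicities or accumulation. It determines a direct sum $S_\B$ of block MV systems and a direct sum $F_\B$ of shifted interval sheaves (Section~\ref{S:bars}). Call an MV system $M$ \emph{q-tame near infinity} if for each $i$ there is an $r$ such that $M_i(x,y)\to M_i(x',y')$ has finite rank whenever $x<x'$, $y<y'$ and $\oo{-x',y'}\cap[-r,r]=\emptyset$. Nothing is required over $[-r,r]$.

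\begin{thm}\label{T:bar}
\begin{enumerate}
\item For all barcodes $\B,\B'$ one has
\[d_B(\B,\B')=d_I(S_\B,S_{\B'})=d_C(F_\B,F_{\B'}).\]
\item If $M$ is q-tame near infinity, there is a barcode $\B$, unique up to bottleneck distance zero, such that $d_I(M,S_\B)=0$. If $M=\Psi F$, then also $d_C(F,F_\B)=0$.
\end{enumerate}
\end{thm}

Part 2 applies to every compactly supported complex of sheaves, and to $M^f$ for every bounded continuous function on any space. Some condition at infinity is necessary, since there are MV systems at infinite distance from every $S_\B$ (Example~\ref{Ex:nobar}). In particular Theorem~\ref{T:main} covers objects which cannot be approximated by barcodes. Along the way, we remove the boundedness hypothesis from the classification theorem of \cite{BGO19} (Corollary~\ref{C:class}).

\subsection{Related and future work}

The equality $d_C=d_B$ for constructible sheaves is due to Berkouk and Ginot \cite{BG22}. Relative interlevel set cohomology was introduced by Bauer, Botnan and Fluhr \cite{BBF21}, and compared with sheaves in \cite{BF22}. On its tame subcategory, \cite{BF22} gives an actual equivalence of categories, whereas our statements are metric. Broomhead and Pirashvili \cite{BrP25} prove an isometry theorem between interleavings and barcodes for circle-valued persistence. A recent survey is \cite{BBS26}. To our knowledge, all earlier comparisons of $d_C$ with level-sets persistence assume some finiteness.

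Several of our tools have precedents. Combining sublevel and superlevel sets goes back to extended persistence \cite{CEH09}. Usher \cite{Ush25} studies cospans of filtered chain complexes, decomposes the suitably tame ones, and proves an isometry theorem for their diagrams. Our bars correspond to his elementary summands. The functor $\Lambda$ is modelled on the \v{C}ech complex in the coherent-constructible correspondence for $\mathbb{P}^1$ \cite{FLTZ11}, of which Vaintrob and Kuwagaki--Zhang \cite{KZ25} gave non-constructible versions. Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY25} used discretization followed by formality to compare interleaving distances for one-parameter persistent complexes. Lemma~\ref{L:inj} extends the injectivity of death blocks used in \cite{BCB20,BGO19}. Lemma~\ref{L:hall} is Bjerkevik's triangularity argument \cite{Bje21}, applied to multiplicity spaces of any dimension.

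We do not know whether part 3 of Theorem~\ref{T:main} remains true for the ordinary cohomology of bounded open intervals, taken with its connecting morphisms and without dualizing.

\subsection{Notations}

\begin{itemize}
\item As in \cite{BGO19}, open intervals are written $\oo{a,b}$. For $s=(s_1,s_2)$ we put $s_x=(s_1,0)$ and $s_y=(0,s_2)$, and for $\eps\in\R$ we put $\vec\eps=(\eps,\eps)$. Subsets of $\R^2$ carry the product order.
\item A \emph{module} over a poset is a functor to $\kk$-vector spaces of arbitrary dimension. Structure maps are denoted $\tau$, and pfd means pointwise finite-dimensional. We write $\kk^U$ for the indicator module of a convex subset $U$ of a poset, and $\kk_I$ for the constant sheaf on an interval $I\subset\R$, extended by zero.
\item Brackets $[\eps]$, $[\eta]$ with a Greek letter translate the parameter, by $\vec\eps$ or $\vec\eta$ over $\Delta^+$. Brackets $[1]$, $[i]$ shift complexes. Homological degree $i$ means cohomological degree $-i$.
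\item An \emph{$\eps$-interleaving} is a pair $f:M\to N[\eps]$, $g:N\to M[\eps]$ with $g[\eps]f=\tau$ and $f[\eps]g=\tau$. The infimum of such $\eps$ is $d_I(M,N)$.
\item Given $\eta>0$, $\up{x}$ is the least element of $\eta\Z$ which is $\geq x$. On $\R^2$ we round each coordinate. For $c\in\{0,\eta\}$ we put $\LL^c=\{(x,y)\in(\eta\Z)^2\mid x+y\geq c\}$.
\end{itemize}

\section{Mayer-Vietoris systems over $\R$ and their cospans}

In this section we show that an MV system is determined, up to distance zero, by its colimits along horizontal and vertical lines.

\subsection{From MV systems to cospans and back}

\begin{defi}[\cite{BGO19}]
An \textbf{MV system} $M$ consists of modules $(M_i)_{i\in\Z}$ over $\Delta^+$ and, for $s\in\R^2_{>0}$, maps $\delta^s:M_i(p+s)\to M_{i-1}(p)$ natural in $p$. One requires that $\delta^{s'}\tau=\delta^s$ for $s\leq s'$, and that the sequences
\begin{equation}\label{eq:mv}
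\cdots\xrightarrow{\delta^s}M_i(p)\xrightarrow{(\tau,\tau)}M_i(p+s_x)\oplus M_i(p+s_y)\xrightarrow{\tau-\tau}M_i(p+s)\xrightarrow{\delta^s}M_{i-1}(p)\to\cdots
\end{equation}
be exact. Morphisms, and hence interleavings, must commute with the $\delta^s$.
\end{defi}

\begin{defi}
A \textbf{cospan} $E=(A,B,V)$ consists of two modules $A,B$ over $(\R,\leq)$, a vector space $V$, and maps $\alpha_x:A(x)\to V$ and $\beta_y:B(y)\to V$ which identify $V$ with the colimit of $A$ and with the colimit of $B$. We define modules $P_E$ and $Q_E$ over $\R^2$ by the exact sequence
\[
0\to P_E(x,y)\to A(x)\oplus B(y)\xrightarrow{\alpha_x-\beta_y}V\to Q_E(x,y)\to0 .
\]
A \textbf{graded cospan} is a sequence $(E_i)_{i\in\Z}$ of cospans.
\end{defi}

Cospans form an abelian category, in which kernels, cokernels and direct sums are computed componentwise. We set $E[\eps]=(A[\eps],B[\eps],V)$, and let $\tau:E\to E[\eps]$ be the identity on $V$. This defines interleavings of cospans, of graded cospans and of complexes of cospans. For graded cospans, $d_I(E,E')=\sup_i d_I(E_i,E'_i)$.

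A module $M_i$ over $\Delta^+$ has a cospan $e(M_i)=(A_i,B_i,V_i)$ given by
\[
A_i(x)=\varinjlim_y M_i(x,y),\qquad B_i(y)=\varinjlim_x M_i(x,y),\qquad V_i=\varinjlim M_i .
\]
For an MV system we write $eM=(e(M_i))_i$. Letting both coordinates of $s$ tend to infinity in $\delta^s$ gives maps $\partial_p:V_i\to M_{i-1}(p)$, with $\tau\partial_p=\partial_{p'}$ for $p\leq p'$. The map $\delta^s$ is the composite of $M_i(p+s)\to V_i$ and $\partial_p$. Hence \emph{a family of module morphisms is a morphism of MV systems as soon as it commutes with the maps $\partial_p$}. Filtered colimits are exact, so \eqref{eq:mv} yields, for $E=eM$, exact sequences of modules over $\Delta^+$
\begin{equation}\label{eq:ses}
0\to Q_{E_{i+1}}\xrightarrow{\ \partial\ }M_i\to P_{E_i}\to0 .
\end{equation}

Conversely, for a graded cospan $E$ we set
\[
S(E)_i=(P_{E_i}\oplus Q_{E_{i+1}})|_{\Delta^+},\qquad \delta^s\big((a,b),q\big)=\big(0,[\alpha(a)]\big).
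\]

\begin{lem}\label{L:S}
$S(E)$ is an MV system and $eS(E)\cong E$. Its map $\partial_p$ is the projection $V_i\to Q_{E_i}(p)$. The functor $S$ preserves $\eps$-interleavings, and so does the functor $e$ on modules over $\Delta^+$.
\end{lem}

\begin{proof}
Let $Y(x,y)$ be the two-term complex $A_i(x)\oplus B_i(y)\to V_i$. The sequence
\[0\to Y(p)\to Y(p+s_x)\oplus Y(p+s_y)\to Y(p+s)\to0,\]
with the signs of \eqref{eq:mv}, is exact on each of the components $A_i$, $B_i$, $V_i$. A cycle $(a,b)\in P_{E_i}(p+s)$ lifts to $((a,0),(0,-b))$, whose differential is $(\alpha(a),\alpha(a))$. So the connecting map sends $(a,b)$ to $[\alpha(a)]$, and the sum over $i$ of the long exact sequences is \eqref{eq:mv} for $S(E)$. The compatibilities of $\delta^s$ are clear.

The colimit of $Q_{E_i}$ along any horizontal or vertical line is zero. Those of $P_{E_i}$ are $B_i(y)$ and $A_i(x)$. This gives $eS(E)\cong E$ and the description of $\partial_p$. Finally, both functors commute with $[\eps]$ and with $\tau$.
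\end{proof}

\subsection{Splitting over a grid, and classification}

\begin{lem}\label{L:inj}
For every cospan $E$, the restriction of $Q_E$ to $\LL^c$ is an injective module over $\LL^c$.
\end{lem}

\begin{proof}
The modules $\kk^{\uparrow p}$, where $\uparrow p=\{q\in\LL^c\mid q\geq p\}$, generate the category. By Baer's criterion it suffices to extend to $\kk^{\uparrow p}$ any morphism from a non-zero submodule to $Q_E$. Such a submodule is $\kk^U$ for an up-set $U$. It has finitely many minimal elements $(x_j,y_j)$, which we number so that $x_1<\dots<x_n$ and $y_1>\dots>y_n$.

Let $v_j\in V$ represent the image of the generator at $(x_j,y_j)$. The classes of $v_j$ and $v_{j+1}$ agree at $(x_{j+1},y_j)$, so
\[v_j-v_{j+1}=a_{j+1}+b_j\quad\text{with } a_{j+1}\in\im\alpha_{x_{j+1}},\ b_j\in\im\beta_{y_j}.\]
Put $v=v_1-\sum_{j<n}b_j$. For every $m$,
\[
v-v_m=\sum_{j<m}a_{j+1}-\sum_{m\leq j<n}b_j\ \in\ \im\alpha_{x_m}+\im\beta_{y_m}.
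\]
Thus the class of $v$ in $Q_E(p)$ defines the required extension.
\end{proof}

\begin{prop}\label{P:Se}
Every MV system satisfies $d_I(M,SeM)=0$. If the sequences \eqref{eq:ses} split over $\Delta^+$, then $M\cong SeM$.
\end{prop}

\begin{proof}
Write $M'=SeM$ and fix $\eta>0$. By Lemma~\ref{L:inj}, the sequences \eqref{eq:ses} split over $\LL^\eta\subset\Delta^+$. We obtain isomorphisms $\sigma_i:M_i|_{\LL^\eta}\to M'_i|_{\LL^\eta}$ inducing the identity on $Q_{E_{i+1}}$ and on $P_{E_i}$. For $p\in\Delta^+$ we have $\up p\in\LL^\eta$, and we define
\[
f_i(p):\ M_i(p)\xrightarrow{\tau}M_i(\up p)\xrightarrow{\sigma_i}M'_i(\up p)\xrightarrow{\tau}M'_i(p+\vec\eta).
\]
Define $g_i$ likewise from $\sigma_i^{-1}$. Since $\sigma_i$ is natural on the grid, $(f_i,g_i)$ is an $\eta$-interleaving of modules. Since $\sigma_i$ is the identity on $P_{E_i}$, both maps induce the identity on $V_i$. Since $\sigma_{i-1}$ is the identity on $Q_{E_i}$, we have $f_{i-1}\partial_p=\partial_{p+\vec\eta}$, and similarly for $g$. Hence $f$ and $g$ are morphisms of MV systems. If the splittings exist over $\Delta^+$, the same reasoning shows that $\sigma$ itself is an isomorphism of MV systems.
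\end{proof}

A \emph{block} is a non-empty set $(J\times J')\cap\Delta^+$, where $J,J'$ are intervals which are both up-sets, or both down-sets, or one of which is $\R$. It is a \emph{death block} if $J$ and $J'$ are bounded above. For any other block $U$, we place $e(\kk^U)$ in one degree and apply $S$. The systems obtained are the \emph{block MV systems} of \cite{BGO19}: a band, or a birth block together with the opposite death block one degree lower.

\begin{cor}\label{C:class}
If each $M_i$ is a direct sum of modules $\kk^U$ with $U$ a block, then $M$ is a direct sum of block MV systems. This applies to every pfd MV system, bounded below or not.
\end{cor}

\begin{proof}
The kernel of $M_i\to P_{e(M_i)}$ commutes with direct sums in $M_i$. For $\kk^U$ it is everything if $U$ is a death block, and zero otherwise. So \eqref{eq:ses} splits and $M\cong SeM$. Both $S$ and $e$ commute with sums, and $e$ kills death blocks. This proves the first claim. The second follows because a pfd module over $\Delta^+$ for which \eqref{eq:mv} is exact at the direct sum term is a sum of block modules \cite{BCB20}.
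\end{proof}

\subsection{Interleaving distance for MV systems}

\begin{thm}\label{T:degreewise}
For all MV systems, $d_I(M,N)=\sup_i d_I(M_i,N_i)=d_I(eM,eN)$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:S} and Proposition~\ref{P:Se},
\[
d_I(eM,eN)\leq\sup_i d_I(M_i,N_i)\leq d_I(M,N)=d_I(SeM,SeN)\leq d_I(eM,eN).\qedhere
\]
\end{proof}

\section{Sheaf theoretic interpretation of cospans}

We use the notations of \cite{KS90}. All the proper direct images below have finite cohomological dimension. So they can be computed on unbounded complexes of acyclic sheaves, and base change and the projection formula hold in the unbounded derived category \cite{Spa88}. On an interval, $H^j_c$ commutes with direct sums and vanishes on sheaves for $j\geq2$. We orient $\R$, so that $H^1_c(I;\kk)=\kk$ for every non-empty open interval $I$.

\subsection{The convolution distance}

For $\eps\geq0$ let $K_\eps=\kk_{[-\eps,\eps]}$, and let $q_1,q_2$ be the two projections of the strip $\Omega_\eps=\{(t,t')\mid |t-t'|\leq\eps\}$ to $\R$. Convolution with $K_\eps$ is the functor
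\[K_\eps\star F=\Rr q_{1*}\,q_2^{-1}F.\]
Its stalk at $t$ is $\Rr\Gamma([t-\eps,t+\eps];F)$. Restriction to $\Omega_0$ gives a natural morphism $\phi_F:K_\eps\star F\to F$.

\begin{defi}[\cite{KS18}]
An \textbf{$\eps$-interleaving} between $F,G\in\D(\kk_\R)$ is a pair $f:K_\eps\star F\to G$, $g:K_\eps\star G\to F$ such that
\[g\circ(K_\eps\star f)=\phi_F\circ(K_\eps\star\phi_F),\qquad f\circ(K_\eps\star g)=\phi_G\circ(K_\eps\star\phi_G).\]
The infimum of such $\eps$ is the \textbf{convolution distance} $d_C(F,G)$.
\end{defi}

Under $K_\eps\star K_\eps\cong K_{2\eps}$, the right-hand sides are the canonical morphisms for $2\eps$. Interleavings of cospans can be written in the same form, with $([-\eps],\tau)$ in place of $(K_\eps\star-,\phi)$. Consequently, a functor between cospans and sheaves, in either direction, preserves $\eps$-interleavings if it intertwines $[-\eps]$ and $K_\eps\star-$ by a natural isomorphism under which $\tau$ corresponds to $\phi$.

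\subsection{Extending cospans as complexes of sheaves over $\R$}

We begin with the usual passage from one-parameter modules to sheaves (compare \cite{KS18,BP21}). For a module $B$ over $\R$, put $B(t^-)=\varinjlim_{y<t}B(y)$ for $t\in\R\cup\{\infty\}$. Define a sheaf $B^\sharp$ by the exact sequence
\begin{equation}\label{eq:sharp}
\bigoplus_{y\leq y'}B(y)\otimes\kk_{\oo{y',\infty}}\longrightarrow\bigoplus_y B(y)\otimes\kk_{\oo{y,\infty}}\longrightarrow B^\sharp\to0,
\end{equation}
where the first arrow is the difference of the maps induced by $B(y)\to B(y')$ and by $\kk_{\oo{y',\infty}}\subset\kk_{\oo{y,\infty}}$. Thus each $b\in B(y)$ gives a section of $B^\sharp$ over $\oo{y,\infty}$. The stalk of $B^\sharp$ at $t$ is $B(t^-)$, so $(-)^\sharp$ is exact and commutes with sums. It sends the free module $\kk^{\co{y,\infty}}$ to $\kk_{\oo{y,\infty}}$, and the constant module $V$ to the constant sheaf $V_\R$. We write $A^\flat$ for the inverse image of $A^\sharp$ under $t\mapsto-t$.

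\begin{lem}\label{L:coh}
\begin{enumerate}
\item For real numbers $u\leq v$, the germ map $\Rr\Gamma([u,v];B^\sharp)\to B(u^-)$ is an isomorphism.
\item For $-\infty\leq u<v\leq\infty$ there are isomorphisms
\[\Rr\Gamma_c(\oo{u,v};B^\sharp)\cong B(v^-)[-1],\qquad \Rr\Gamma_c(\oo{u,v};A^\flat)\cong A((-u)^-)[-1],\]
natural in the module and in the interval. They agree on constant modules.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an exact sequence $0\to B_1\to B_0\to B\to0$ with $B_0$ a sum of free modules.

1. We must show that $H^*_c(\oc{u,v};B^\sharp)=0$. This holds for $B_0$, because a half-open interval has no compactly supported cohomology. Therefore $H^j_c(\oc{u,v};B^\sharp)\cong H^{j+1}_c(\oc{u,v};B_1^\sharp)$. The claim follows, for all $B$ at once, by descending induction on $j$.

2. Let $I=\oo{u,v}$. The functor $H^1_c(I;-)$ is right exact and commutes with sums. Its value on $\kk_{\oo{y,\infty}}$ is $\kk$ if $y<v$, and $0$ otherwise. Applying it to \eqref{eq:sharp} gives $H^1_c(I;B^\sharp)=B(v^-)$. This is exact in $B$, so $H^1_c(I;B_1^\sharp)\to H^1_c(I;B_0^\sharp)$ is injective. As $H^0_c(I;B_0^\sharp)=0$, we get $H^0_c(I;B^\sharp)=0$. The proof for $A^\flat$ is the same, with the same orientation of $\R$.
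\end{proof}

\begin{defi}
For a complex of cospans $C=(A,B,V)$, let
\[\Lambda(C)=\mathrm{cone}\big(A^\flat\oplus B^\sharp\xrightarrow{\alpha-\beta}V_\R\big)\in\D(\kk_\R).\]
A graded cospan $E$ is regarded as a complex with zero differential, so that $\Lambda(E)=\bigoplus_i\Lambda(E_i)[i]$.
\end{defi}

\begin{prop}\label{P:Lambda}
There is a natural isomorphism $\Lambda(C[-\eps])\cong K_\eps\star\Lambda(C)$ under which $\Lambda(\tau)$ corresponds to $\phi$. Hence $\Lambda$ preserves $\eps$-interleavings.
\end{prop}

\begin{proof}
Let $T=q_{1*}q_2^{-1}$. By Lemma~\ref{L:coh}.1 and its mirror image, the terms of $\Lambda(C)$ have no higher cohomology on compact intervals. So $K_\eps\star\Lambda(C)$ is obtained by applying $T$ termwise, and $\phi$ is given on stalks by taking the germ at $t$ of a section over $[t-\eps,t+\eps]$.

An element of $B[-\eps](y)=B(y-\eps)$ gives a section of $B^\sharp$ over $\oo{y-\eps,\infty}$, hence a section of $TB^\sharp$ over $\oo{y,\infty}$. By \eqref{eq:sharp} this defines a morphism $\theta:(B[-\eps])^\sharp\to TB^\sharp$, natural in $B$, with $\phi\theta=\tau^\sharp$. Its stalk at $t$ is inverse to the isomorphism
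\[\Gamma([t-\eps,t+\eps];B^\sharp)\to B((t-\eps)^-)\]
of Lemma~\ref{L:coh}.1. The same construction applies to $A^\flat$, and the two agree on $V_\R$. Together they give an isomorphism of complexes $\Lambda(C[-\eps])\to T\Lambda(C)$.
\end{proof}

\subsection{Discretized cospans and zigzags}

Fix $\eta>0$. For a complex of cospans $C$, let $C^\eta$ be the complex with components $A(\up x)$, $B(\up y)$ and $V$. The structure maps $C\to C^\eta\to C[\eta]$ show that $C$ and $C^\eta$ are $\eta$-interleaved.

The poset $Z=\{(x,y)\in\LL^0\mid x+y\leq\eta\}$ is an infinite zigzag. Modules over $Z$ are the same as sheaves for the topology whose open sets are the up-sets. For this topology the map
\[z:\R\to Z,\qquad z(t)=(\up{-t},\up t)\]
is continuous. The functor $z^{-1}$ is exact, commutes with sums, and sends interval modules to interval sheaves. Let $\Theta_C$ be the complex of modules over $\R^2$ given by
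\[\Theta_C(x,y)=\mathrm{cone}\big(A(x)\oplus B(y)\to V\big).\]

\begin{lem}\label{L:zigzag}
Let $C$ be a complex of cospans, with homology $E_i=H_i(C)$. Then
\[
\Lambda(C^\eta)\cong\bigoplus_{i\in\Z}z^{-1}\big((Q_{E_i}\oplus P_{E_{i-1}})|_Z\big)[i]\quad\text{in }\D(\kk_\R).
\]
In particular $\Lambda(C^\eta)\cong\Lambda(E^\eta)$.
\end{lem}

\begin{proof}
An element of $B(\up y)$ gives a section of the module $(x',y')\mapsto B(y')$ over the up-set $\{y'\geq\up y\}$ of $Z$. The preimage of this up-set contains $\oo{y,\infty}$. So \eqref{eq:sharp} gives a morphism from $(B^\eta)^\sharp$ to the inverse image of that module under $z$. It is bijective on stalks, because $\up y=\up t$ for $y$ slightly smaller than $t$. Doing the same for $A$ and $V$, we find $\Lambda(C^\eta)\cong z^{-1}(\Theta_C|_Z)$.

Modules over $Z$ are representations of a quiver without relations, so they have projective resolutions of length one. Any complex $Y$ of such modules, bounded or not, is therefore isomorphic to $\bigoplus_iH_i(Y)[i]$ in the derived category. Indeed, given a projective resolution $0\to R_1\to R_0\to H_i(Y)\to0$, we can lift $R_0$ to the cycles of $Y_i$ and then $R_1$ to $Y_{i+1}$. The sum over $i$ of these chain maps is a quasi-isomorphism.

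Finally, the long exact sequence of the cone gives
\[0\to Q_{E_i}\to H_i(\Theta_C)\to P_{E_{i-1}}\to0.\]
By Lemma~\ref{L:inj} this splits over $\LL^0$, hence over $Z$.
\end{proof}

\section{Almost isometric equivalence between $\MV(\R)$ and $\D(\kk_\R)$}

\subsection{The functors $\Phi$ and $\Psi$}

\begin{defi}
We set $\Phi=\Lambda\circ e$. For $F\in\D(\kk_\R)$ we set $\Psi(F)_i(x,y)=H^{-i}_c(\oo{-x,y};F)$, with extension by zero as structure maps.
\end{defi}

For overlapping open intervals $I$ and $J$, the sequence $0\to\kk_{I\cap J}\to\kk_I\oplus\kk_J\to\kk_{I\cup J}\to0$ is exact and natural for inclusions. Applying $\Rr\Gamma_c(\R;-\otimes F)$ to it makes $\Psi(F)$ an MV system, functorially in $F$. Put $h=e\circ\Psi$. Compactly supported cohomology commutes with increasing unions of open sets, so $h(F)_i$ is the cospan
\[
H^{-i}_c(\oo{-x,\infty};F)\longrightarrow H^{-i}_c(\R;F)\longleftarrow H^{-i}_c(\oo{-\infty,y};F).
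\]

\begin{prop}\label{P:h}
The functor $h$ preserves $\eps$-interleavings.
\end{prop}

\begin{proof}
The projections $q_1,q_2$ are proper. The projection formula gives isomorphisms, natural in $F$ and $G$,
\[
\Rr\Gamma_c\big(\R;G\otimes(K_\eps\star F)\big)\cong\Rr\Gamma_c\big(\Omega_\eps;q_1^{-1}G\otimes q_2^{-1}F\big)\cong\Rr\Gamma_c\big(\R;(K_\eps\star G)\otimes F\big).
\]
The maps to $\Rr\Gamma_c(\R;G\otimes F)$ induced by $\phi_F$ and by $\phi_G$ both correspond to restriction to $\Omega_0$.

Take for $G$ the sheaves $\kk_{\oo{-x,\infty}}$, $\kk_{\oo{-\infty,y}}$ and $\kk_\R$. Then $\phi_G$ identifies $K_\eps\star G$ with the subsheaves $\kk_{\oo{-x+\eps,\infty}}$, $\kk_{\oo{-\infty,y-\eps}}$ and $\kk_\R$ respectively, compatibly with inclusions. We obtain a natural isomorphism $h(K_\eps\star F)\cong h(F)[-\eps]$ under which $h(\phi_F)$ corresponds to $\tau$.
\end{proof}

\begin{prop}\label{P:hLambda}
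For every graded cospan $E$, one has $d_I(E,h\Lambda E)=0$.
\end{prop}

\begin{proof}
Let $I=\oo{-x,y}$, where at least one of $x,y$ is $\infty$. By Lemma~\ref{L:coh}.2, the only possibly non-zero groups $H^j_c(I;\Lambda E_i)$ are the kernel ($j=0$) and the cokernel ($j=1$) of
\[A_i(x^-)\oplus B_i(y^-)\to V_i.\]
One of the two summands maps isomorphically onto $V_i$. So the cokernel vanishes and the kernel is identified with the other summand. Since $H^*_c$ commutes with sums, $h(\Lambda E)_i$ is the cospan $E_i^-$ with components $A_i(x^-)$, $B_i(y^-)$ and $V_i$. The structure maps $E^-\to E\to E^-[\eta]$ give an $\eta$-interleaving for every $\eta>0$.
\end{proof}

\begin{prop}\label{P:Lambdah}
For every $F\in\D(\kk_\R)$, one has $d_C(F,\Lambda hF)=0$.
\end{prop}

\begin{proof}
Any sheaf on $\R$ embeds functorially in its flabby sheaf of discontinuous sections, and the quotient is c-soft because $H^2_c=0$. So we may assume that the terms of $F$ are c-soft. Let $C$ be the complex of cospans
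\[
A(x)=\Gamma_c(\oo{-x,\infty};F),\qquad B(y)=\Gamma_c(\oo{-\infty,y};F),\qquad V=\Gamma_c(\R;F).
\]
Its homology is $hF$. Evaluation of sections gives a sequence of complexes of sheaves $0\to A^\flat\oplus B^\sharp\to V_\R\to F\to0$, whose stalk at $t$ is
\[
0\to\Gamma_c(\oo{t,\infty};F)\oplus\Gamma_c(\oo{-\infty,t};F)\to\Gamma_c(\R;F)\to F_t\to0 .
\]
This is exact by c-softness. Hence $\Lambda(C)\cong F$.

For every $\eta>0$, Lemma~\ref{L:zigzag} gives $\Lambda(C^\eta)\cong\Lambda((hF)^\eta)$. By Proposition~\ref{P:Lambda}, the left side is within $\eta$ of $F$ and the right side is within $\eta$ of $\Lambda hF$.
\end{proof}

\subsection{The isometry theorem}

\begin{proof}[Proof of Theorem~\ref{T:main} over $\R$]
By Propositions~\ref{P:hLambda}, \ref{P:h} and \ref{P:Lambda}, any graded cospans satisfy
\begin{equation}\label{eq:Lambdaiso}
d_I(E,E')=d_I(h\Lambda E,h\Lambda E')\leq d_C(\Lambda E,\Lambda E')\leq d_I(E,E').
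\end{equation}
Together with Theorem~\ref{T:degreewise}, this proves 2. Since $\Phi\Psi=\Lambda h$, Proposition~\ref{P:Lambdah} gives $d_C(F,\Phi\Psi F)=0$. Theorem~\ref{T:degreewise} and Proposition~\ref{P:hLambda} give $d_I(M,\Psi\Phi M)=d_I(eM,h\Lambda eM)=0$. This proves 1. Finally, by 1 and 2,
\[d_C(F,G)=d_C(\Phi\Psi F,\Phi\Psi G)=d_I(\Psi F,\Psi G).\qedhere\]
\end{proof}

The theorem applies to proper direct images, whose study was proposed in \cite{BGO19}.

\begin{cor}
Let $f:X\to\R$ and $g:Y\to\R$ be any continuous functions on oriented topological $n$-manifolds without boundary. Then $d_C(\Rr f_!\kk_X,\Rr g_!\kk_Y)=d_I(M^f,M^g)$.
\end{cor}

\begin{proof}
By Poincar\'e duality, $\Psi(\Rr f_!\kk_X)_i(x,y)=H^{-i}_c(f^{-1}\oo{-x,y};\kk)\cong M^f_{n+i}(x,y)$, naturally in $(x,y)$. Apply parts 3 and 2 of Theorem~\ref{T:main}.
\end{proof}

\subsection{The case of the circle}

We identify sheaves on $\R/\Z$ with sheaves on $\R$ that are equivariant under integer translations. The strip $\Omega_\eps$ is invariant, so $K_\eps\star-$, $\phi$ and $d_C$ are defined on $\D(\kk_{\R/\Z})$ by the same formulas. Translating intervals by $1$ corresponds to translating $\Delta^+$ by $\omega=(-1,1)$. An \emph{equivariant} MV system is an MV system with an isomorphism $M\cong M(\,\cdot+\omega)$. Equivariant modules and cospans are defined likewise, and all interleavings are now required to be equivariant. For instance, a map $X\to\R/\Z$ gives an equivariant MV system through its lift to the induced $\Z$-cover of $X$.

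\begin{lem}\label{L:injeq}
Let $\eta=1/n$ and let $E$ be an equivariant cospan. Then $Q=Q_E|_{\LL^c}$ is injective among equivariant modules over $\LL^c$.
\end{lem}

\begin{proof}
This category is generated by the modules $\bigoplus_{m\in\Z}\kk^{\uparrow(p+m\omega)}$. Summing an equivariant module over $\LL^c/\Z\omega$ gives a module over the polynomial ring generated by the two elementary steps of the grid. For a generator, this module is free of rank one. Hence the generators are noetherian, and direct sums of injective objects are injective.

For a vector space $W$, let $J_p(W)=\bigoplus_m W\otimes\kk^{\downarrow(p+m\omega)}$, where $\downarrow q$ is the down-set of $q$ in $\LL^c$. The sum is pointwise finite, so it is also a product. Thus equivariant morphisms $N\to J_p(W)$ correspond to linear maps $N(p)\to W$, and $J_p(W)$ is injective.

The socle of a module is the submodule killed by all non-identity arrows of $\LL^c$. Let $\Sigma$ be the socle of $Q$, and let $J=\bigoplus_pJ_p(\Sigma(p))$, with $p$ ranging over representatives of $\LL^c/\Z\omega$. Then $J$ is injective and has socle $\Sigma$. Extend $\Sigma\subset J$ to an equivariant morphism $j:Q\to J$.

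Every element of $Q$ or of $J$ is killed by a long enough horizontal move, and also by a long enough vertical move. So every non-zero submodule of $Q$ or $J$, equivariant or not, meets the socle. It follows first that $j$ is injective. By Lemma~\ref{L:inj}, $j(Q)$ then has a complement in $J$ as a plain module. This complement misses the socle, so it is zero. Hence $Q\cong J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} over the circle]
Take $\eta=1/n$ throughout, so that rounding and $z$ are equivariant. The functors $e$, $S$, $\Lambda$, $\Psi$, the c-soft resolution, and the comparison maps in Propositions~\ref{P:Lambda}, \ref{P:h}, \ref{P:hLambda} and \ref{P:Lambdah} are natural and commute with translations. So they apply to equivariant objects.

The proof over $\R$ involves two kinds of choices. The first are the splittings in Proposition~\ref{P:Se} and Lemma~\ref{L:zigzag}. These can be chosen equivariant by Lemma~\ref{L:injeq}. The second is the isomorphism between a complex over $Z$ and its homology. Equivariant modules over $Z$ are the representations of the quotient quiver $Z/\Z\omega$, which again has no relations, so that argument is unchanged.
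\end{proof}

\section{Graded barcodes of arbitrary cardinality}

\subsection{Bars and the bottleneck distance}\label{S:bars}

A \textbf{bar} is one of the following cospans, where $\co{-\infty,b}$ means $\oo{-\infty,b}$. The last column follows from the exactness of $(-)^\sharp$.
\[
\begin{array}{l|l|l}
\text{bar}&\text{parameters}&\text{image under }\Lambda\\ \hline
\sfL(a,b)=(\kk^{\co{a,b}},0,0)&-\infty\leq a<b<\infty&\kk_{\co{-b,-a}}[1]\\
\sfR(a,b)=(0,\kk^{\co{a,b}},0)&-\infty\leq a<b<\infty&\kk_{\oc{a,b}}[1]\\
\sfC(a,b)=(\kk^{\co{a,\infty}},\kk^{\co{b,\infty}},\kk)&-\infty\leq a,b<\infty&\kk_{[-a,b]}\ \text{ if }a+b\geq0\\
&&\kk_{\oo{b,-a}}[1]\ \text{ if }a+b<0
\end{array}
\]
A \textbf{barcode} $\B$ is any multiset of bars, each placed in some degree. We write $E_\B$ for their direct sum, and put $S_\B=S(E_\B)$ and $F_\B=\Lambda(E_\B)$. Each non-empty interval of $\R$ occurs exactly once in the table. So the $F_\B$ are exactly the direct sums of shifted interval sheaves.

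\begin{defi}
The \emph{kind} of a bar consists of its letter and of the list of its parameters which equal $-\infty$. Two bars are \emph{$\eps$-close} if they have the same degree and kind, and their finite parameters differ by at most $\eps$. A bar is \emph{$\eps$-long} if its letter is $\sfC$ or if $b-a>2\eps$.

An \textbf{$\eps$-matching} between two barcodes is a partial bijection which only pairs $\eps$-close bars and leaves no $\eps$-long bar unmatched. The infimum of such $\eps$ is the \textbf{bottleneck distance} $d_B$.
\end{defi}

Matchings compose, so $d_B$ satisfies the triangle inequality. Two $\eps$-close bars are $\eps$-interleaved, and a bar which is not $\eps$-long is $\eps$-interleaved with $0$. Summing these interleavings gives
\begin{equation}\label{eq:easy}
d_I(E_\B,E_{\B'})\leq d_B(\B,\B').
\end{equation}

\subsection{The isometry theorem for the bottleneck distance}

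Fix $\eta>0$ and $\eps\geq0$. A \emph{grid bar} is a bar with parameters in $\eta\Z\cup\{-\infty\}$. For a finite set $X$ of grid bars, let $N(X)$ be the set of grid bars which are $\eps$-close to an element of $X$. It is finite. In the next two lemmas, $\B$ and $\B'$ consist of grid bars of a single degree, with cardinal multiplicities $m_\mu$ and $m'_\nu$, and we assume that $E_\B$ and $E_{\B'}$ are $\eps$-interleaved.

\begin{lem}\label{L:hall}
For every finite set $X$ of $\eps$-long grid bars, $\sum_{\mu\in X}m_\mu\leq\sum_{\nu\in N(X)}m'_\nu$.
\end{lem}

\begin{proof}
Bars of different kinds are never close, so we may assume that $X$ has a single kind. We use the following facts on morphisms between bars.
\begin{itemize}
\item A bar with letter $\sfL$ or $\sfR$ has no non-zero morphism to a bar with another letter.
\item If $\mu$ and $\nu$ have the same letter, $\Hom(\mu,\nu[\eps])$ is either zero or spanned by the map which is the identity wherever both sides are non-zero.
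\item In that case it is non-zero exactly when $a_\nu\leq a_\mu+\eps$, $b_\nu\leq b_\mu+\eps$ and, for the letters $\sfL$ and $\sfR$, also $a_\mu<b_\nu-\eps$.
\end{itemize}
Write $E_\B=\bigoplus_\mu W_\mu\otimes\mu$ and $E_{\B'}=\bigoplus_\nu W'_\nu\otimes\nu$, with $\dim W_\mu=m_\mu$ and $\dim W'_\nu=m'_\nu$. Let $(f,g)$ be an $\eps$-interleaving. Its components between bars with the same letter are linear maps $f_{\nu\mu}:W_\mu\to W'_\nu$ and $g_{\mu\nu}:W'_\nu\to W_\mu$. We take them to be zero when the corresponding $\Hom$ space is zero.

Let $w(\mu)$ be the sum of the finite parameters of $\mu$. We claim that for $\mu,\mu'\in X$ with $w(\mu)\leq w(\mu')$,
\begin{equation}\label{eq:triang}
\sum_{\nu\in N(X)}g_{\mu'\nu}f_{\nu\mu}=\begin{cases}\mathrm{id}&\text{if }\mu=\mu',\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Y$ be the set of grid bars $\nu$ for which $\Hom(\mu,\nu[\eps])$ and $\Hom(\nu,\mu'[\eps])$ are both non-zero. Such a $\nu$ has the same letter as $\mu$, and $\mu'-\eps\leq\nu\leq\mu+\eps$ in each parameter. So it has the same kind. If $\nu$ is not $\eps$-close to $\mu$, one of its parameters is smaller than that of $\mu$ by more than $\eps$. As there are at most two finite parameters, $w(\nu)<w(\mu)$. Likewise, if $\nu$ is not $\eps$-close to $\mu'$, then $w(\nu)>w(\mu')$. These cannot both hold, so $Y\subset N(X)$. The left side of \eqref{eq:triang} is therefore the sum over $Y$.

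Suppose that $Y$ is empty. Then $\mu\neq\mu'$, since otherwise the long bar $\mu$ would lie in $Y$. So \eqref{eq:triang} holds in this case.

Suppose that $Y$ is not empty. It suffices to evaluate the $(\mu',\mu)$-component of $g[\eps]f=\tau$ at a place where $\mu$, $\mu'[2\eps]$ and all the $\nu[\eps]$ with $\nu\in Y$ are non-zero. For the letter $\sfC$, take the component $V$. For $\sfL$ or $\sfR$ with $a_\mu=-\infty$, take a sufficiently negative real number. In the remaining case take the real number $a_\mu$. It lies in the support of each $\nu[\eps]$, and $a_{\mu'}-2\eps\leq a_\mu$ because $Y\neq\emptyset$. Moreover $a_\mu<b_{\mu'}-2\eps$, because both bars are long:
\[2a_\mu+2\eps<w(\mu)\leq w(\mu')<2b_{\mu'}-2\eps.\]
This proves \eqref{eq:triang}.

Now consider the composite $\bigoplus_XW_\mu\to\bigoplus_{N(X)}W'_\nu\to\bigoplus_XW_\mu$. By \eqref{eq:triang} it is the identity plus a map which strictly lowers $w$. As $X$ is finite, that map is nilpotent. So the composite is invertible, and the first arrow is injective.
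\end{proof}

\begin{lem}\label{L:match}
There is an $\eps$-matching between $\B$ and $\B'$.
\end{lem}

\begin{proof}
We first construct an injection $u$ from the long elements of $\B$ to $\B'$ which sends each bar to an $\eps$-close one.

Consider the long grid bars $\mu$ for which $N(\{\mu\})$ contains a bar of infinite multiplicity in $\B'$. Choose $\nu(\mu)\in N(\{\mu\})$ of largest multiplicity. Lemma~\ref{L:hall} gives $m_\mu\leq m'_{\nu(\mu)}$. A given $\nu$ is chosen by finitely many $\mu$, and $m'_\nu$ is infinite. So all the copies of these $\mu$ inject together into the copies of $\nu$.

Every remaining long element of $\B$ is close to finitely many elements of $\B'$. These are copies of bars of finite multiplicity, so none has been used. M.~Hall's theorem \cite{Hal48} states that a family of finite sets, of any cardinality, has distinct representatives if, for every finite $n$, any $n$ members together contain at least $n$ elements. Lemma~\ref{L:hall} gives this condition, which completes the construction of $u$.

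By symmetry there is a similar injection $u'$ from the long elements of $\B'$ to $\B$. Draw an arrow from each long element of $\B\sqcup\B'$ to its image under $u$ or $u'$. Every vertex has at most one incoming and one outgoing arrow, so the components are even cycles and directed paths, possibly infinite. In each component, pair off consecutive vertices. Start from the initial vertex if there is one, and otherwise from the terminal vertex if there is one. Only the terminal vertex of a finite path can be left over. It has no outgoing arrow, so it is not long.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bar}.1]
By Theorem~\ref{T:degreewise} and \eqref{eq:Lambdaiso}, both $d_I(S_\B,S_{\B'})$ and $d_C(F_\B,F_{\B'})$ equal $d:=d_I(E_\B,E_{\B'})$. In view of \eqref{eq:easy}, it remains to show that $d_B(\B,\B')\leq d$ when $d$ is finite.

Round all finite parameters up to $\eta\Z$, and discard the bars which become zero. This moves each barcode by at most $\eta$ for $d_B$. By \eqref{eq:easy}, the rounded cospans are $(d+3\eta)$-interleaved. Lemma~\ref{L:match}, applied in each degree, gives a $(d+3\eta)$-matching of the rounded barcodes. So $d_B(\B,\B')\leq d+5\eta$ for every $\eta>0$.
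\end{proof}

\begin{remark}\label{R:BGO}
Let $\overline{(-)}^{MV}$ and $\Psi_{\mathrm{BGO}}$ be the two functors of \cite{BGO19}. The first sheafifies the pointwise duals of the $M_i$. The second is given by $\Psi_{\mathrm{BGO}}(F)_i(x,y)=H^i(\oo{-x,y};F)^*$. Their values on blocks and intervals are computed in \cite[Section 4]{BGO19}. Up to the boundaries of blocks, they pair the system $S(\mu)$ of a graded bar $\mu$ with the Verdier dual of $\Lambda(\mu)$. Verdier duality permutes the pairs (kind, degree), and changes finite parameters only by sign and order. So it preserves $\eps$-matchings, and the distance equalities of \cite{BGO19} follow from Theorem~\ref{T:bar}.1.

Our proof does not use degreewise sheafification. For $2\eps\geq b-a$, the morphism $\phi:\kk_{[b-\eps,a+\eps]}[-1]\to\kk_{\oo{a,b}}$ is non-zero but vanishes on cohomology sheaves. It therefore cannot be the degreewise sheafification of $\tau$, whereas it is $\Lambda(\tau)$ by Proposition~\ref{P:Lambda}.
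\end{remark}

\subsection{Existence of barcodes}

\begin{lem}\label{L:complete}
Every Cauchy sequence of barcodes converges for $d_B$.
\end{lem}

\begin{proof}
After passing to a subsequence, we have $\eps_n$-matchings between $\B_n$ and $\B_{n+1}$ with $r_n=\sum_{m\geq n}\eps_m<\infty$. They link the elements of the $\B_n$ into maximal chains. Along an infinite chain the degree and kind are constant, and the parameters converge. The limit is a bar, unless the letter is $\sfL$ or $\sfR$ and the limit has $a=b$. Let $\B$ be the multiset of limit bars. Match an element of $\B_n$ with the limit bar of its chain whenever there is one.

For the letters $\sfL$ and $\sfR$, the half-length $(b-a)/2$ changes by at most $\eps_m$ at step $m$. It is at most $\eps_m$ for a bar left unmatched at that step. So an element of $\B_n$ whose chain stops or degenerates has half-length at most $r_n$. The same holds for the limit of a chain which starts after $n$. Chains with letter $\sfC$ meet every $\B_n$. We have thus defined an $r_n$-matching between $\B_n$ and $\B$.
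\end{proof}

We use two known decomposition theorems. A pfd module over an infinite zigzag is a direct sum of interval modules \cite{Bot17}. So is a module of arbitrary dimension over a finite zigzag \cite{RT75,Rin16}.

\begin{lem}\label{L:decomp}
A module over $Z$ which is finite-dimensional at all but finitely many vertices is a direct sum of interval modules.
\end{lem}

\begin{proof}
Number the vertices by $\Z$, and choose $n>0$ so that the module is finite-dimensional at all vertices $j$ with $|j|\geq n$. Decompose its restriction to $\{j\geq n\}$ into intervals. The sum of those which do not contain $n$ is a direct summand of the whole module, and we split it off. Finitely many intervals contain $n$, so in the complement all arrows far to the right are isomorphisms. Do the same on the left. What remains has only isomorphisms outside a finite segment, so any interval decomposition over that segment extends to $Z$.
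\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bar}.2]
Let $E=eM$ and $\eta>0$. Following the smoothing construction of \cite{CdSGO16}, let $E'$ be the image of $\tau:E[2\eta]\to E[3\eta]$. The maps $E\to E'\to E[3\eta]$ give $d_I(E,E')\leq3\eta$. For $p\in Z$ the definitions give
\begin{align*}
P_{E'_i}(p)&=\im\big(P_{E_i}(p+2\vec\eta)\to P_{E_i}(p+3\vec\eta)\big),\\
Q_{E'_i}(p)&=Q_{E_i}(p+2\vec\eta)=\im\big(Q_{E_i}(p+\vec\eta)\to Q_{E_i}(p+2\vec\eta)\big).
\end{align*}
By \eqref{eq:ses}, over $\Delta^+$ the module $P_{E_i}$ is a quotient of $M_i$, and $Q_{E_i}$ is a submodule of $M_{i-1}$. Since $M$ is q-tame near infinity, for each $i$ both spaces above are finite-dimensional at all but finitely many $p\in Z$.

By Lemmas~\ref{L:zigzag} and \ref{L:decomp}, $\Lambda((E')^\eta)$ is a direct sum of shifted interval sheaves. So it is isomorphic to $F_{\B_\eta}$ for some barcode $\B_\eta$, and $d_C(\Phi M,F_{\B_\eta})\leq4\eta$. By part 1, the sequence $(\B_{1/n})_n$ is Cauchy. Let $\B$ be a limit, given by Lemma~\ref{L:complete}. By part 1 again, $d_C(\Phi M,F_\B)=0$.

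Since $F_\B\cong\Phi(S_\B)$, Theorem~\ref{T:main} gives $d_I(M,S_\B)=0$, and also $d_C(F,F_\B)=0$ when $M=\Psi F$. Uniqueness follows from part 1.
\end{proof}

\begin{cor}
Every bounded continuous function $f$ on a topological space $X$ has a barcode $\B(f)$ with $d_I(M^f,S_{\B(f)})=0$. For two such functions,
\[d_B(\B(f),\B(g))=d_I(M^f,M^g)\leq\sup_X|f-g|.\]
\end{cor}

\begin{proof}
The system $M^f$ vanishes on intervals disjoint from $f(X)$, so Theorem~\ref{T:bar} applies. The inequality is the stability statement of \cite{BGO19}: inclusions of preimages give an interleaving.
\end{proof}

\subsection{Two detailed examples}

The first example shows that Theorem~\ref{T:main} is false for the functors recalled in Remark~\ref{R:BGO}.

\begin{ex}\label{Ex:dual}
Let $\B=\{\sfC(-\infty,-n)\mid n\in\N\}$ and $\B'=\B\cup\{\sfC(-\infty,-\infty)\}$, in degree $0$. The extra bar is the only one of its kind, so $d_B(\B,\B')=\infty$. By Theorem~\ref{T:bar}, $d_I(S_\B,S_{\B'})=d_C(F_\B,F_{\B'})=\infty$.

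Let $\Pi$ be the module over $\R$ given by $\Pi(r)=\prod_{n\in\N,\,n\geq r}\kk$, with projections as structure maps. Choose a linear form $\lambda$ on $\prod_\N\kk/\bigoplus_\N\kk$ with $\lambda(1,1,\dots)=1$. The map $c\mapsto(c_n-c_{n+1})_n$ is surjective on $\Pi(r)$, and its kernel consists of the constant sequences. Hence
\[c\mapsto\big((c_n-c_{n+1})_n,\ \lambda(c)\big)\]
is an isomorphism of modules $\Pi\cong\Pi\oplus\kk$.

The systems $S_\B$ and $S_{\B'}$ are concentrated in degree $0$, and their pointwise duals at $(x,y)$ are $\Pi(-y)$ and $\Pi(-y)\oplus\kk$. So $\overline{S_\B}^{MV}\cong\overline{S_{\B'}}^{MV}$.

Next, $F_\B=\bigoplus_n\kk_{\oo{-n,\infty}}[1]$ and $F_{\B'}=F_\B\oplus\kk_\R[1]$. On $\oo{-x,y}$, the summands with $n\geq x$ are constant, and the finitely many others have no cohomology. So $\Psi_{\mathrm{BGO}}(F_\B)$ and $\Psi_{\mathrm{BGO}}(F_{\B'})$ are concentrated in one degree, where they equal $\Pi(x)$ and $\Pi(x)\oplus\kk$. They are isomorphic too.
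\end{ex}

The second example shows that the condition at infinity in Theorem~\ref{T:bar}.2 cannot be dropped. It uses a module of the type considered by Webb \cite{Web85}.

\begin{ex}\label{Ex:nobar}
Let $B=\prod_{n\geq1}\kk^{\co{-n,0}}$ and $M=S(0,B,0)$, so that $M_0(x,y)=B(y)$. We claim that $d_I(M,S_\B)=\infty$ for every barcode $\B$.

Otherwise, applying $e$, we find that $B$ is $\eps$-interleaved with a direct sum $B'$ of interval modules, for some finite $\eps$. Consider $\varprojlim$ and $\varprojlim^1$ as $y\to-\infty$. They commute with products, so both vanish on $B$. Interleaved modules give pro-isomorphic towers, so both vanish on $B'$. In particular no interval of $B'$ is unbounded below.

For all $y\leq-1-2\eps$, the map $B(y)\to B(-1)$ is non-zero and factors through $B'(y+\eps)\to B'(-1-\eps)$. So $B'$ has a sequence of intervals which contain $-1-\eps$ and whose left endpoints tend to $-\infty$. Their sum is a direct summand of $B'$, and its $\varprojlim^1$ is $\prod_\N\kk/\bigoplus_\N\kk\neq0$. This is a contradiction.
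\end{ex}

\begin{thebibliography}{KNWY25}

\bibitem[BBF21]{BBF21} U. Bauer, M. B. Botnan, B. Fluhr. Structure and interleavings of relative interlevel set cohomology. arXiv:2108.09298.

\bibitem[BBS26]{BBS26} U. Bauer, T. Br\"ustle, L. Scoccola. An algebraic introduction to persistence. arXiv:2604.07022.

\bibitem[BCB20]{BCB20} M. B. Botnan, W. Crawley-Boevey. Decomposition of persistence modules. \emph{Proc. Amer. Math. Soc.} 148 (2020).

\bibitem[BF22]{BF22} U. Bauer, B. Fluhr. Relative interlevel set cohomology categorifies extended persistence diagrams. arXiv:2205.15275.

\bibitem[BG22]{BG22} N. Berkouk, G. Ginot. A derived isometry theorem for sheaves. \emph{Adv. Math.} 394 (2022).

\bibitem[BGO19]{BGO19} N. Berkouk, G. Ginot, S. Oudot. Level-sets persistence and sheaf theory. arXiv:1907.09759.

\bibitem[Bje21]{Bje21} H. B. Bjerkevik. On the stability of interval decomposable persistence modules. \emph{Discrete Comput. Geom.} 66 (2021).

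\bibitem[Bot17]{Bot17} M. B. Botnan. Interval decomposition of infinite zigzag persistence modules. \emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem[BP21]{BP21} N. Berkouk, F. Petit. Ephemeral persistence modules and distance comparison. \emph{Algebr. Geom. Topol.} 21 (2021).

\bibitem[BrP25]{BrP25} N. Broomhead, M. Pirashvili. An isometry theorem for persistent homology of circle-valued functions. arXiv:2506.02999.

\bibitem[CdSGO16]{CdSGO16} F. Chazal, V. de Silva, M. Glisse, S. Oudot. \emph{The structure and stability of persistence modules}. Springer, 2016.

\bibitem[CEH09]{CEH09} D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Extending persistence using Poincar\'e and Lefschetz duality. \emph{Found. Comput. Math.} 9 (2009).

\bibitem[Cur14]{Cur14} J. Curry. \emph{Sheaves, cosheaves and applications}. PhD thesis, 2014. arXiv:1303.3255.

\bibitem[FLTZ11]{FLTZ11} B. Fang, C.-C. M. Liu, D. Treumann, E. Zaslow. A categorification of Morelli's theorem. \emph{Invent. Math.} 186 (2011).

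\bibitem[Hal48]{Hal48} M. Hall. Distinct representatives of subsets. \emph{Bull. Amer. Math. Soc.} 54 (1948).

\bibitem[KNWY25]{KNWY25} K. Kuribayashi, T. Naito, S. Wakatsuki, T. Yamaguchi. The equalities of interleaving distances and cohomology interleavings of spaces over $BS^1$. arXiv:2501.09257.

\bibitem[KS90]{KS90} M. Kashiwara, P. Schapira. \emph{Sheaves on manifolds}. Springer, 1990.

\bibitem[KS18]{KS18} M. Kashiwara, P. Schapira. Persistent homology and microlocal sheaf theory. \emph{J. Appl. Comput. Topol.} 2 (2018).

\bibitem[KZ25]{KZ25} T. Kuwagaki, B. Zhang. Almost mathematics, persistence module, and Tamarkin category. arXiv:2503.15933.

\bibitem[Rin16]{Rin16} C. M. Ringel. Representation theory of Dynkin quivers. Three contributions. \emph{Front. Math. China} 11 (2016).

\bibitem[RT75]{RT75} C. M. Ringel, H. Tachikawa. QF-3 rings. \emph{J. Reine Angew. Math.} 272 (1975).

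\bibitem[Spa88]{Spa88} N. Spaltenstein. Resolutions of unbounded complexes. \emph{Compositio Math.} 65 (1988).

\bibitem[Ush25]{Ush25} M. Usher. Filtered cospans and interlevel persistence with boundary conditions. arXiv:2512.24025.

\bibitem[Web85]{Web85} C. Webb. Decomposition of graded modules. \emph{Proc. Amer. Math. Soc.} 94 (1985).

\end{thebibliography}

\end{document}
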